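\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{con}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\sw}{\mathsf{w}}
\allowdisplaybreaks

\title[Koornwinder polynomials with rectangular diagrams]{Koornwinder Polynomials with Rectangular Diagrams\\ and the Finn--Vanicat Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

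\begin{document}

\begin{abstract}
Finn and Vanicat conjectured that the cumulant generating function $E(\mu)$ of the current in the open asymmetric simple exclusion process is obtained from the Koornwinder polynomials $P_{(m^n)}$ in the limit $m\to\infty$, $q=e^{-\mu/m}$. We prove this for every $n$, for all boundary rates and for all $\mu$ with $e^\mu>\theta$, where $\theta<1$ is explicit. Both conjectured limits extend to complete asymptotic expansions. We also show that the conjecture is false if $\mu$ is unrestricted. The proof rests on a matrix refinement of Mimachi's kernel function for one column. Its entries obey a three term recursion relation with nonnegative coefficients, and a product of two such matrices adds a column to the diagram.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the Koornwinder polynomials \cite{K} in $n$ variables whose diagram is a rectangle with $m$ columns, in the limit $m\to\infty$ with $q^m$ and $t$ fixed. Finn and Vanicat \cite{FV} conjectured that this limit exists and computes the current statistics of the open asymmetric simple exclusion process (ASEP). Diagrams with one column were treated by Hoshino and Shiraishi \cite{HS}. There Mimachi's kernel function \cite{Mi} turns the problem in $n$ variables into a problem of rank one, and the coefficients come from a three term recursion which does not depend on $n$. We add each column of the rectangle in turn, and for a single column our formula gives a similar reduction.

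In the open ASEP on $n$ sites, a particle jumps to an empty neighbouring site at rate $1$ to the right and at rate $t\in[0,1)$ to the left. Particles enter and leave site $1$ at rates $\alpha>0$ and $\gamma\ge0$. They leave and enter site $n$ at rates $\beta>0$ and $\delta\geq0$. Let $Q_T$ be the net number of particles entering at site $1$ up to time $T$, and set
\[
E(\mu)=\lim_{T\to\infty}T^{-1}\log\mathbb{E}\,e^{\mu Q_T}.
\]
This is the Perron eigenvalue of the matrix $M(\xi)$ of Section~\ref{sec:qKZ}, with $\xi=e^\mu$. Define $a,b\ge0$ and $c,d\in(-1,0]$ by
\begin{equation}\label{rates}
\alpha=\frac{1-t}{(1+a)(1+c)},\qquad \gamma=-ac\alpha,\qquad
\beta=\frac{1-t}{(1+b)(1+d)},\qquad \delta=-bd\beta,
\end{equation}
and put $\theta=\max(|c|,|d|)<1$. Write
\begin{equation}\label{Jm}
J_m(x)=\prod_{j=m}^{2m-1}(abcd\,q^j;t)_n\cdot
P_{(m^n)}\big(x\,|-q^{1/2}a,-b,-q^{1/2}c,-d\,|\,q,t\big).
\end{equation}
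By \cite{FV}, $J_m$ is the sum of the $2^n$ components of a solution $\Psi_m(x)$ of the boundary $q$KZ equations; see Theorem~\ref{FVthm}.

The \emph{Finn--Vanicat conjecture} says that for $q=e^{-\mu/m}$ the limits
\begin{equation}\label{FVconj}
\psi_0(x,\mu)=\lim_{m\to\infty}\frac{\Psi_m(x)}{J_m(x)},\qquad
F(x,\mu)=\lim_{m\to\infty}\frac{\mu}{m}\log J_m(x)
\end{equation}
exist and are regular in $x$, and that at $x=\one=(1,\dots,1)$ they give the ground state of $M(e^\mu)$ and, through \eqref{EF} below, the function $E(\mu)$.

\begin{thm}\label{MAIN}
Let $n\ge1$, let the rates be arbitrary, and set $q=e^{-\mu/m}$. Every point of
\[
\mathcal{D}=\big\{(x,\mu)\in\mathbb{R}_{>0}^n\times\mathbb{R}\;\big|\;
\theta\max(1,e^{-\mu})<\min(x_i,1/x_i)\text{ for all }i\big\}
\]
has a complex neighbourhood on which $J_m\neq0$ for large $m$, and on which there are uniform asymptotic expansions
\begin{equation}\label{expansions}
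\log J_m(x)\sim\sum_{j\ge0}m^{1-j}f_j(x,\mu),\qquad
\frac{\Psi_m(x)}{J_m(x)}\sim\sum_{j\ge0}m^{-j}\psi_j(x,\mu)
\end{equation}
with holomorphic coefficients. In particular both limits \eqref{FVconj} exist, and on $\mathcal{D}$
\[
F(x,\mu)=\mu f_0(x,\mu)=\mu\int_0^1\log\Lambda(x,\mu;\tau)\,d\tau,
\]
where $\Lambda$ is the Perron eigenvalue of the positive matrix \eqref{W0}. For every real $\mu$ with $e^\mu>\theta$, the vector $\psi_0(\one,\mu)$ is the positive eigenvector of $M(e^\mu)$, and
\begin{equation}\label{EF}
E(\mu)=\frac{1-t}{2}\,\frac{\partial^2F}{\partial x_i^2}(\one,\mu),\qquad 1\le i\le n.
\end{equation}
\end{thm}

We prove this in Section~\ref{ProofMAIN}. The range $e^\mu>\theta$ contains $[0,\infty)$ and a neighbourhood of $0$. Uniform expansions of holomorphic functions may be differentiated, so we obtain every cumulant.

\begin{cor}
For all rates and all $k\ge1$, the $k$th cumulant of the current is
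\[
E^{(k)}(0)=\frac{\partial^k}{\partial\mu^k}\Big|_{\mu=0}
\left(\frac{(1-t)\mu}{2m}\,\frac{\partial_{x_1}^2J_m(\one)}{J_m(\one)}\Big|_{q=e^{-\mu/m}}\right)+O(1/m).
\]
\end{cor}

\begin{cor}\label{allmu}
When $\gamma=\delta=0$ and $\alpha,\beta\le1-t$, we have $\theta=0$. Hence the conjecture holds for all $\mu\in\mathbb{R}$ and all $x\in\mathbb{R}^n_{>0}$. This includes the totally asymmetric case $t=0$.
\end{cor}

For general rates a lower bound on $\mu$ is needed.

\begin{thm}\label{FALSE}
Let $n=1$ and $-1<c<d<0$. There is $\xi_0>0$, depending only on $c$ and $d$, with the following property. If $0<\xi<\xi_0$, $0\le a,b\le\xi$ and $q=\xi^{-1/m}$, then $m^{-1}\log|J_m(x)|$ has no finite limit for a dense set of $x$ in $\big[|c|^{1/2},|c|^{-1/2}\big]$.
\end{thm}

The proof is in Section~\ref{sec:false}. The theorem covers $\gamma=\delta=0$ with $\alpha>\beta>1-t$, as well as an open set of strictly positive rates. We do not determine the exact value of $\mu$ at which convergence stops.

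\begin{rmk}
The conjecture is stated in \cite{FV} for the Koornwinder polynomial itself. The constant in \eqref{Jm} removes poles in the parameters, and it affects neither $\psi_0$ nor \eqref{EF}. Suppose that $abcd=\gamma\delta/\alpha\beta<\min(\xi,\xi^2)$, as is the case in Theorem~\ref{FALSE}. Then the constant is positive, and its logarithm has an expansion as in \eqref{expansions} by the Euler--Maclaurin formula. Both theorems then hold for the monic polynomial as well.
\end{rmk}

\begin{rmk}
The stationary state, found in \cite{DEHP}, corresponds to one column; its relation to Koornwinder polynomials is due to Cantini \cite{Ca}, see also \cite{CGGW}. For polynomial solutions of the boundary $q$KZ equations see \cite{FV,SV}. The cumulants of the current were computed from a functional equation in \cite{GLMV,La,LP}. Those works do not treat the limits \eqref{FVconj}, and we do not use their formula. The evidence in \cite{FV} is numerical, together with the form of a matrix product for $\Psi_m$. We know of no earlier proof of either limit.
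\end{rmk}

Our main tool is a new product formula for $\Psi_m$ (Theorem~\ref{PRODUCT}), whose factors are positive for all rates. It is built from a $2^n\times2^n$ matrix $\cN(x\,|\,A,B,C,D)$. For $n=1$, and for $n=2$ with $C=D=0$, this matrix reads
\[
\begin{pmatrix}1+Cx-ABC(x+D)&A(1-CD)\\ Bx(1-CD)&x+D-ABD(1+Cx)\end{pmatrix}
\]
and
\[
\operatorname{diag}(1,x_2,x_1,x_1x_2)
\begin{pmatrix}1&A&A&A^2\\ B&1&AB&A\\ B&1-t+tAB&1&A\\ B^2&B&B&1\end{pmatrix}.
\]

Section~\ref{Collection} lists the formulas we need and deduces Theorem~\ref{MAIN} from them. In Section~\ref{sec:kernel} we relate $\cN$ to Mimachi's kernel and prove its positivity. Section~\ref{sec:identity} contains the kernel function identities and the product formula, and Section~\ref{sec:slow} treats long products of slowly varying matrices. Theorem~\ref{FALSE} is proved in Section~\ref{sec:false}. Special cases are discussed in Section~\ref{DEGEN}, and two conjectures are stated in Section~\ref{CON}.

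We follow \cite{GR} for $(z;t)_k$ and $(z_1,\dots,z_r;t)_k$, and we set $0^0=1$. Vectors are indexed by $\eta\in\{0,1\}^n$, with standard basis $e_\eta$. We write $x^\eta=\prod_ix_i^{\eta_i}$. The symbol $\Sigma$ denotes the row vector of ones, so that $\Sigma v=\sum_\eta v_\eta$.

\section{Collection of formulas and proof of Theorem~\ref{MAIN}}\label{Collection}

\subsection{The boundary $q$KZ equations}\label{sec:qKZ}

The current counting matrix is $M(\xi)=\sm_0+\sm_1+\dots+\sm_n$. Here
\[
\sm_0=\alpha\binom{-1}{\xi}(1,\;ac/\xi),\qquad \sm_n=\beta\binom{1}{-1}(bd,\;1)
\]
act on sites $1$ and $n$. For $0<i<n$ the matrix $\sm_i=\sm$ acts on sites $i,i+1$. It vanishes on the states $00$, $11$ and equals $\left(\begin{smallmatrix}-t&1\\ t&-1\end{smallmatrix}\right)$ on the pair $(01,10)$. Set
\begin{gather*}
\check R(x,y)=1+\frac{x-y}{x-ty}\,\sm,\qquad
K(y\,|\,c,\xi)=1+\frac{1-y^2}{(1+ay)(1+cy)}\binom{-1}{\xi}(1,\;ac/\xi),\\
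\overline K(x\,|\,d)=1+\frac{x^2-1}{(x+b)(x+d)}\binom{1}{-1}(bd,\;1).
\end{gather*}
Write $p=q^{1/2}$. Let $\cR_0=K(px_1\,|\,c,\xi)$, $\cR_i=\check R(x_i,x_{i+1})$ and $\cR_n=\overline K(x_n\,|\,d)$ act on the same sites as $\sm_0$, $\sm_i$ and $\sm_n$. Let $s_0$ replace $x_1$ by $1/(qx_1)$, let $s_i$ exchange $x_i$ and $x_{i+1}$, and let $s_n$ invert $x_n$. The $q$KZ equations are
\begin{equation}\label{qKZ}
\cR_i(x\,|\,c,d,\xi)\,\Psi(x)=\Psi(s_ix),\qquad 0\le i\le n.
\end{equation}

\begin{thm}[{\cite[Sections 2 and 3]{FV}}]\label{FVthm}
Let $m\ge1$ and $\xi=q^{-m}$, the other parameters being generic. The Laurent polynomial solutions of \eqref{qKZ} form a one-dimensional space. It contains a vector $\Psi_m$ with $\Sigma\Psi_m=J_m$.
\end{thm}

Uniqueness holds because the component of the empty configuration is a multiple of a nonsymmetric Koornwinder polynomial and determines the other components. The six Koornwinder parameters of \cite{FV} are the inverses of ours; inverting all six does not change the polynomial. At special parameters $\Psi_m$ and $J_m$ are defined by specialization, which Theorem~\ref{PRODUCT} permits wherever Theorem~\ref{MAIN} uses it.

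\subsection{The matrix $\cN$ and its three term relation}

\begin{dfn}\label{defN}
For $\eta,\sigma\in\{0,1\}^n$, define integers $h_0,\dots,h_n$ by
\[
h_i-h_{i-1}=\eta_i-\sigma_i,\qquad \min_ih_i=0.
\]
Call an up step $h_i=h_{i-1}+1$ \emph{final} if $h_k\ge h_i$ for all $k\ge i$. Set
\[
u_i=\begin{cases}
-Cx_i\,t^{h_i},&\eta_i=\sigma_i=0,\\
-Dx_i^{-1}t^{h_i},&\eta_i=\sigma_i=1,\\
CD\,t^{h_i},&\text{for a down step},\\
CD\,t^{h_i-1},&\text{for a final up step},\\
t^{h_i},&\text{for any other up step}.
\end{cases}
\]
Define a triangle by $R_{0,j}=\delta_{j,0}$, $R_{r,-1}=0$ and
\begin{equation}\label{three}
R_{r,j}=(1-u_rt^j)R_{r-1,j}+(u_r-CD\,t^{r-j})R_{r-1,j-1},\qquad 0\le j\le r,
\end{equation}
with $R_{r,j}=0$ for $j>r$. Put
\[
\cN_{\eta\sigma}(x\,|\,A,B,C,D)=x^\eta A^{h_0}B^{h_n}\sum_{j=0}^nt^{\binom j2}(AB)^jR_{n,j}.
\]
\end{dfn}

\begin{thm}\label{POS}
Suppose that $A,B\ge0$, $C,D\le0$, and that $|D|<x_i$ and $|C|x_i<1$ for all $i$. Then the entries of $\cN$ are nonnegative, and its diagonal entries are positive. If $A,B>0$, all its entries are positive.
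\end{thm}

No bound on $AB$ is assumed. See Section~\ref{sec:pos} for the proof.

\subsection{Adding one column}

\begin{dfn}
Set
\begin{equation}\label{defV}
\cV(x\,|\,c,d,\xi;q)=
\frac{\cN\big(x\,|\,a/(p\xi),\,b,\,pc,\,d\big)\;\cN\big(x\,|\,1/(q\xi),\,1,\,qd,\,pc\big)}
{x_1\cdots x_n\,(pcd/\xi;t)_n}.
\end{equation}
\end{dfn}

\begin{thm}\label{IDENTITY}
For $0\le i\le n$, the matrix $\cV(x)=\cV(x\,|\,c,d,\xi;q)$ satisfies
\[
\cR_i(x\,|\,c,d,\xi)\,\cV(x)=\cV(s_ix)\,\cR_i(x\,|\,qc,qd,q\xi).
\]
\end{thm}

\begin{thm}\label{PRODUCT}
We have
\[
\Psi_m(x)=\cV_m\cV_{m-1}\cdots\cV_1\,e_{(0,\dots,0)},\qquad
\cV_k=\cV\big(x\,|\,q^{m-k}c,\,q^{m-k}d,\,q^{-k};q\big).
\]
\end{thm}

Both theorems are proved in Section~\ref{sec:identity}.

\begin{rmk}
The boundary parameters $c,d$ change from column to column, and this is what keeps a spectral gap open. Take $n=1$, $d=0$ and $x=1$. At fixed parameters the recursion in $m$ is the Askey--Wilson three term relation. As $q\to1$ with $q^m=\zeta$, its two characteristic roots have sum $2+(a+b+c)\zeta+abc\,\zeta(1-2\zeta)$. For $a=b=20$ and $c=-1/2$ this vanishes at some $\zeta\in(1/4,1)$, so the two roots have equal modulus there. Scalar raising operators which shift the Koornwinder parameters go back to Rains \cite{R}.
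\end{rmk}

\subsection{Slowly varying products}

\begin{prp}\label{SLOW}
Let $W(z;\tau,\epsilon)$ be a square matrix, holomorphic near $\{z_0\}\times[0,1]\times\{0\}$. Suppose that $W(z_0;\tau,0)$ has positive entries for $0\le\tau\le1$. Let $\Lambda(z;\tau)$ and $\psi(z;\tau)$ be the holomorphic continuations of its Perron eigenvalue and eigenvector, with $\Sigma\psi=1$. For a nonzero vector $v$ with nonnegative entries, set
\[
v^{(m)}=W\big(z;\tfrac mm,\tfrac1m\big)\cdots W\big(z;\tfrac2m,\tfrac1m\big)W\big(z;\tfrac1m,\tfrac1m\big)\,v.
\]
On a neighbourhood of $z_0$ we have $\Sigma v^{(m)}\ne0$ for large $m$. Moreover $m^{-1}\log\Sigma v^{(m)}$ and $v^{(m)}/\Sigma v^{(m)}$ have uniform asymptotic expansions in powers of $1/m$ with holomorphic coefficients. The leading terms are $\int_0^1\log\Lambda(z;\tau)\,d\tau$ and $\psi(z;1)$.
\end{prp}

This is a discrete WKB statement of a standard kind, cf.\ \cite{CC}. A proof is included in Section~\ref{sec:slow}.

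\subsection{Proof of the main theorem}\label{ProofMAIN}

\begin{proof}[Proof of Theorem~\ref{MAIN}]
Put $c_\tau=ce^{(\tau-1)\mu}$, $d_\tau=de^{(\tau-1)\mu}$ and
\[
W(x,\mu;\tau,\epsilon)=\cV\big(x\,|\,c_\tau,d_\tau,e^{\tau\mu};e^{-\epsilon\mu}\big).
\]
For $q=e^{-\mu/m}$ we have $\cV_k=W(x,\mu;k/m,1/m)$. At $\epsilon=0$,
\begin{equation}\label{W0}
W(x,\mu;\tau,0)=
\frac{\cN\big(x\,|\,ae^{-\tau\mu},b,c_\tau,d_\tau\big)\,\cN\big(x\,|\,e^{-\tau\mu},1,d_\tau,c_\tau\big)}
{x_1\cdots x_n\,\big(cd\,e^{(\tau-2)\mu};t\big)_n}.
\end{equation}
Let $(x,\mu)\in\mathcal{D}$ and $0\le\tau\le1$, and write $\theta_\mu=\theta\max(1,e^{-\mu})<1$. Then $|c_\tau|,|d_\tau|\le\theta_\mu$ and $cd\,e^{(\tau-2)\mu}\le\theta_\mu^2$. So the denominator of \eqref{W0} is positive, and Theorem~\ref{POS} applies to both matrices. The first is nonnegative with positive diagonal, and the second is positive. Hence \eqref{W0} is positive.

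Theorem~\ref{PRODUCT} and Proposition~\ref{SLOW} now give \eqref{expansions} and the formula for $F$. They also show that $\psi_0$ has positive entries on $\mathcal{D}$.

It remains to pass to the limit in \eqref{qKZ}, as proposed in \cite{FV}. Fix $\mu$ with $e^\mu>\theta$, so that $(\one,\mu)\in\mathcal{D}$, and let $x$ be near $\one$. The polynomial $J_m$, and hence $F$, is invariant under $s_1,\dots,s_n$. By \eqref{expansions},
\[
\frac{J_m(s_0x)}{J_m(x)}=\frac{J_m(qx_1,x_2,\dots,x_n)}{J_m(x)}\longrightarrow e^{-x_1\partial_1F}.
\]
Dividing \eqref{qKZ} by $J_m(x)$ and letting $m\to\infty$, we find
\begin{gather*}
K(x_1\,|\,c,e^\mu)\,\psi_0(x)=e^{-x_1\partial_1F}\,\psi_0(1/x_1,x_2,\dots,x_n),\\
\cR_i\,\psi_0(x)=\psi_0(s_ix),\qquad 1\le i\le n.
\end{gather*}
Differentiate the first equation in $x_1$ and the $i$th one in $x_i$, at $x=\one$. Using \eqref{rates} and $\partial_1F(\one)=0$, we get
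\[
\frac{\sm_0\psi_0}{1-t}=\partial_1\psi_0+\tfrac12(\partial_1^2F)\psi_0,\qquad
\frac{\sm_i\psi_0}{1-t}=\partial_{i+1}\psi_0-\partial_i\psi_0\quad(0<i<n),\qquad
\frac{\sm_n\psi_0}{1-t}=-\partial_n\psi_0.
\]
The sum of these equations is $M(e^\mu)\psi_0=\frac{1-t}2(\partial_1^2F)\psi_0$. The matrix $M(e^\mu)$ is irreducible with nonnegative off-diagonal entries, and $\psi_0$ is positive. So the eigenvalue is $E(\mu)$. The symmetry of $F$ gives \eqref{EF} for every $i$.
\end{proof}

\section{Mimachi's kernel function and its matrix refinement}\label{sec:kernel}

\subsection{Rank one operators}

Let $0<t<1$. On functions of $g\in\mathbb{Z}_{\ge0}$, with $f(-1)=0$, define
\[
(\bd f)(g)=(1-t^{g+1})f(g+1),\qquad (\be f)(g)=(1-CDt^{g-1})f(g-1),\qquad (\bk f)(g)=t^gf(g).
\]
Then
\begin{equation}\label{alg}
\bd\bk=t\bk\bd,\quad \bk\be=t\be\bk,\quad
\bd\be=(1-t\bk)(1-CD\bk),\quad \be\bd=(1-\bk)(1-CD\bk/t).
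\end{equation}
For $0<|AB|<1$, $(ABCD;t)_\infty\neq0$, and a polynomial $w$ in these operators, set
\[
\langle w\rangle=\frac{(AB;t)_\infty}{(ABCD;t)_\infty}\sum_{g\ge0}A^g\,(wf_B)(g),\qquad
f_B(g)=B^g\frac{(CD;t)_g}{(t;t)_g}.
\]
The $q$-binomial theorem gives
\begin{equation}\label{moments}
\langle\bk^j\rangle=(AB;t)_j/(ABCD;t)_j.
\end{equation}
The definition of $f_B$, and a shift of the summation index, give
\begin{subequations}
\begin{gather}
\langle w\bd\rangle=B\langle w(1-CD\bk)\rangle,\qquad
\langle w\be\rangle=B^{-1}\langle w(1-\bk)\rangle,\label{right}\\
\langle\be w\rangle=A\langle(1-CD\bk)w\rangle,\qquad
\langle\bd w\rangle=A^{-1}\langle(1-\bk)w\rangle.\label{left}
\end{gather}
\end{subequations}

After the change $y\to-y$, and up to sign, Mimachi's kernel for one column is $\prod_i(x_i+x_i^{-1}+y+y^{-1})$. In the basis of Al-Salam--Chihara polynomials, multiplication by $y+y^{-1}$ becomes the tridiagonal operator $\mathbf{Y}=\bd+\be+(C+D)\bk$. We split each factor of the kernel into four parts:
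\begin{equation}\label{split}
x+x^{-1}+\mathbf{Y}=x^{-1}(1,\;1)\,\cL(x)\binom1x,\qquad
\cL(x)=\begin{pmatrix}1+Cx\bk&\be\\ x\bd&x+D\bk\end{pmatrix}.
\end{equation}

\begin{prp}\label{NL}
We have
$\cN_{\eta\sigma}(x\,|\,A,B,C,D)=(ABCD;t)_n\,\big\langle\cL_{\eta_1\sigma_1}(x_1)\cdots\cL_{\eta_n\sigma_n}(x_n)\big\rangle$.
\end{prp}

\begin{rmk}
The operators and the pairing are those of Enaud and Derrida \cite{ED}, and $\cL$ is the $L$-operator of the higher spin six vertex model, see \cite{Ma}. At $x=\one$, similar two-layer weights describe the stationary state in \cite{HY} and \cite{Br}; the latter reaches $AB>1$ under Liggett's condition. At $q=1$ and $c=d$, the product \eqref{defV} is a transfer matrix of the type constructed by Lazarescu and Pasquier \cite{LP}.
\end{rmk}

\subsection{The three term relation}

\begin{lem}\label{Euler}
For arbitrary $u_1,\dots,u_n$, the triangle \eqref{three} satisfies
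\[
(ABCD;t)_n\Big\langle\prod_{i=1}^n(1-u_i\bk)\Big\rangle=\sum_{j=0}^nt^{\binom j2}(AB)^jR_{n,j}.
\]
In particular the right-hand side is a symmetric polynomial in $u_1,\dots,u_n$.
\end{lem}

\begin{proof}
Set $\varphi_{j,l}(z)=(CDz;t)_l\prod_{i=0}^{j-1}(t^i-z)$. The identity
\[
(1-CDt^{j+l})(1-uz)=(1-ut^j)(1-CDt^lz)+(u-CDt^l)(t^j-z)
\]
and induction on $r$ give
\begin{equation}\label{expand}
(CD;t)_r\prod_{i=1}^r(1-u_iz)=\sum_{j=0}^rR_{r,j}\,\varphi_{j,r-j}(z).
\end{equation}
We have $\varphi_{j,l}(t^g)=0$ for $g<j$, and otherwise
\[
\frac{(CD;t)_g}{(t;t)_g}\,\varphi_{j,l}(t^g)=t^{\binom j2}\frac{(CD;t)_{g+l}}{(t;t)_{g-j}}.
\]
By the $q$-binomial theorem,
\[
\langle\varphi_{j,l}(\bk)\rangle=t^{\binom j2}(AB)^j\frac{(CD;t)_{j+l}}{(ABCD;t)_{j+l}}.
\]
Insert this in \eqref{expand} with $r=n$, and cancel $(CD;t)_n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{NL}]
The $i$th factor shifts the argument by $\eta_i-\sigma_i$. So the sum defining the pairing runs over the paths $g+h_0,\dots,g+h_n$ with $g\ge0$. Put $z=t^g$ and take out the factor $x^\eta$. A level step or a down step contributes $1-u_iz$, and an up step contributes $1-t^{h_i}z$. The two ends contribute
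\[
A^{g+h_0}f_B(g+h_n)=A^{h_0}B^{h_n}\cdot A^gf_B(g)\prod_{h=0}^{h_n-1}\frac{1-CDt^hz}{1-t^{h+1}z}.
\]
There is exactly one final up step from $h$ to $h+1$ for each $0\le h<h_n$, and there are no others. The last product turns the contribution of each of these into $1-u_iz$. The pairing therefore equals $x^\eta A^{h_0}B^{h_n}\langle\prod_i(1-u_i\bk)\rangle$, and Lemma~\ref{Euler} applies.
\end{proof}

\subsection{Positivity}\label{sec:pos}

\begin{proof}[Proof of Theorem~\ref{POS}]
Let $H=\max_ih_i$. The hypotheses imply $0\le CD<1$ and
\[
CD\,t^H\le u_i<1,\qquad 1\le i\le n.
\]
For each $0\le h<H$ there is a step between the heights $h$ and $h+1$ with $u_i=CDt^h$. For $h<h_n$ take the final up step. For $h\ge h_n$ take a down step on the way from height $H$ to height $h_n$.

The symmetry in Lemma~\ref{Euler} is a polynomial identity, so it holds for all $A$, $B$ and $t$. We may thus reorder the $u_i$ so that $u_r=CDt^{r-1}$ for $r\le H$. Then \eqref{three} gives $R_{r,j}=\delta_{j,0}(CD;t)_r$ for $r\le H$.

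For $r>H$ it follows that $R_{r-1,j-1}=0$ unless $r-j\ge H$, and in that case $u_r-CDt^{r-j}\ge0$. Since also $1-u_rt^j>0$, all the $R_{r,j}$ are nonnegative. Finally $R_{n,0}=\prod_i(1-u_i)>0$, and $h_0=h_n=0$ when $\eta=\sigma$.
\end{proof}

\section{Kernel function identities and rectangular diagrams}\label{sec:identity}

Both sides of Theorem~\ref{IDENTITY} are rational in all parameters. We may therefore assume that $0<t<1$, that $ab\ne0$, and that $\xi$ is so large that Proposition~\ref{NL} applies to both matrices in \eqref{defV}. Use two commuting copies of the operators, with parameters
\[
(A,B,C,D)=\big(a/(p\xi),\,b,\,pc,\,d\big),\qquad (A',B',C',D')=\big(1/(q\xi),\,1,\,qd,\,pc\big).
\]
Up to a factor independent of $x$, the matrix $\cV(x)$ is obtained by applying both pairings to $L(x_1)\otimes\dots\otimes L(x_n)$, where $L(x)=x^{-1}\cL(x)\cL'(x)$. The three lemmas below together prove Theorem~\ref{IDENTITY}.

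\subsection{The bulk}

\begin{lem}
We have $\check R(x,y)\,\big(\cL(x)\otimes\cL(y)\big)=\big(\cL(y)\otimes\cL(x)\big)\,\check R(x,y)$. Hence Theorem~\ref{IDENTITY} holds for $0<i<n$.
\end{lem}

\begin{proof}
This is the usual Yang--Baxter relation; we check it in our normalization. The matrix $\check R$ is the identity on $00$ and $11$. Its block on $(01,10)$ satisfies
\begin{gather*}
\check R\binom yx=\binom xy,\qquad \check R\binom1t=\binom1t,\qquad
(1,1)\check R=(1,1),\qquad (ty,x)\check R=(tx,y),\\
\check R\begin{pmatrix}0&y\\ tx&0\end{pmatrix}=\begin{pmatrix}0&x\\ ty&0\end{pmatrix}\check R.
\end{gather*}
The four entries of $\cL(x)\otimes\cL(y)$ with row and column in $\{00,11\}$ are symmetric in $x,y$. By \eqref{alg}, the remaining parts of the columns $00$, $11$ and of the rows $00$, $11$ are
\begin{gather*}
\Big[\binom yx+Cxy\bk\binom1t\Big]\bd,\qquad \be\Big[\binom yx+D\bk\binom1t\Big],\\
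\be\big[(1,1)+C\bk(tx,y)\big],\qquad \big[xy(1,1)+D\bk(tx,y)\big]\bd.
\end{gather*}
The central block is
\[
\binom yx(1,1)+(Cxy+D)\bk\begin{pmatrix}1&0\\0&1\end{pmatrix}
-\Big(1+\frac{CD}t\Big)\bk\begin{pmatrix}0&y\\ tx&0\end{pmatrix}
+\frac{CD}t\bk^2\binom1t(tx,y).
\]
The relation holds term by term.
\end{proof}

\subsection{The two boundaries}

\begin{lem}
Theorem~\ref{IDENTITY} holds for $i=n$.
\end{lem}

\begin{proof}
Write $x=x_n$. By \eqref{right}, at site $n$ we may replace $\cL(x)$ by
\[
\binom1{Bx}(1,\;1/B)+\bk\binom1{-BD}(Cx,\;-1/B),
\]
and likewise for $\cL'(x)$. Then $bL(x)$ is replaced by
\[
\frac{x+b}x\,\sv_0(x)\sw_0+\bk'\,\frac{b-pc}x\,\sv_0(x)\sw_1(x)
+\bk\,(pbc-1)\,\sv_1\sw_0+\bk\bk'\,pc\,\frac{1+bx}x\,\sv_1\sw_1(x),
\]
where
\[
\sv_0(x)=\binom1{bx},\qquad \sv_1=\binom1{-bd},\qquad \sw_0=(1,1),\qquad \sw_1(x)=(qdx,-1).
\]
With $\kappa=(1+bx)/(x+b)$, the definition of $\overline K$ gives
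\begin{gather*}
\overline K(x\,|\,d)\,\sv_0(x)=x\kappa\,\sv_0(1/x),\qquad \overline K(x\,|\,d)\,\sv_1=\sv_1,\\
\sw_0\,\overline K(x\,|\,qd)=\sw_0,\qquad \sw_1(1/x)\,\overline K(x\,|\,qd)=x^{-1}\kappa\,\sw_1(x).
\end{gather*}
So each of the four terms $X(x)$ satisfies $\overline K(x\,|\,d)X(x)=X(1/x)\overline K(x\,|\,qd)$.
\end{proof}

\begin{lem}
Theorem~\ref{IDENTITY} holds for $i=0$.
\end{lem}

\begin{proof}
Write $x=x_1$ and $y=px$, so that $s_0$ inverts $y$. By \eqref{left}, at site $1$ we may replace $\cL(x)$ by
\[
\binom1{x/A}(1,\;A)+\bk\binom C{-1/A}(x,\;-AD),
\]
and likewise for $\cL'(x)$. Then $L(x)$ is replaced by
\[
p\,\frac{1+ay}y\,\sv_0(y)\sw_0+\bk'(qd-pa)\,\sv_0(y)\sw_1(y)
+\bk(1-pad)\,\sv_1\sw_0+\bk\bk'\,pd(y+a)\,\sv_1\sw_1(y),
\]
where now
\[
\sv_0(y)=\binom1{\xi y/a},\qquad \sv_1=p\binom c{-\xi/a},\qquad
\sw_0=\Big(1,\frac1{q\xi}\Big),\qquad \sw_1(y)=\Big(1,-\frac c{\xi y}\Big).
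\]
With $\kappa=y(a+y)/(1+ay)$, the definition of $K$ gives
\begin{gather*}
K(y\,|\,c,\xi)\,\sv_0(y)=\kappa\,\sv_0(1/y),\qquad K(y\,|\,c,\xi)\,\sv_1=\sv_1,\\
\sw_0\,K(y\,|\,qc,q\xi)=\sw_0,\qquad \sw_1(1/y)\,K(y\,|\,qc,q\xi)=\kappa\,\sw_1(y).
\end{gather*}
So each of the four terms $X(y)$ satisfies $K(y\,|\,c,\xi)X(y)=X(1/y)K(y\,|\,qc,q\xi)$.
\end{proof}

\subsection{The product formula}

\begin{proof}[Proof of Theorem~\ref{PRODUCT}]
By \eqref{moments} and Lemma~\ref{Euler}, letting $AB\to1$, we have
\begin{equation}\label{rankone}
\cN_{\eta\sigma}(x\,|\,1,1,C,D)=(CD;t)_n\,x^\eta.
\end{equation}
The second matrix in $\cV_1$ is of this form. Hence $\cV_1=\Phi(x)\,\Sigma$, where $\Phi=\cV_1e_{(0,\dots,0)}$. At $\xi=1$ we have $\Sigma\cR_i=\Sigma$ for all $i$. Theorem~\ref{IDENTITY} thus shows that $\Phi$ solves \eqref{qKZ} with parameters $(q^{m-1}c,q^{m-1}d,q^{-1})$. By the same theorem and induction, $\cV_k\cdots\cV_1e_{(0,\dots,0)}$ solves \eqref{qKZ} with parameters $(q^{m-k}c,q^{m-k}d,q^{-k})$. For $k=m$ it is a multiple of $\Psi_m$, by Theorem~\ref{FVthm}.

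We compare leading coefficients. By Proposition~\ref{NL}, $\cN$ is a polynomial of degree at most one in each $x_i$. Its coefficient of $x_1\cdots x_n$ maps $e_{(1,\dots,1)}$ to $(ABCD;t)_n\,e_{(1,\dots,1)}$. Starting from the vector $(x^\eta)_\eta$ of \eqref{rankone}, we find that the coefficient of $(x_1\cdots x_n)^m$ in the product is
\[
\prod_{k=1}^m(abcd\,q^{2m-k};t)_n\;e_{(1,\dots,1)}.
\]
This agrees with \eqref{Jm}, since $P_{(m^n)}$ is monic.
\end{proof}

\section{Products of slowly varying positive matrices}\label{sec:slow}

\begin{proof}[Proof of Proposition~\ref{SLOW}]
We suppress $z$. The Perron eigenvalue is simple and strictly dominant. So $\Lambda$, $\psi$ and the left eigenvector $\phi$, normalized by $\phi\psi=1$, are holomorphic near $\{z_0\}\times[0,1]$. Let $S_0(\tau)$ have first column $\psi$ and remaining columns $e_\sigma-\phi_\sigma\psi$, where $\sigma$ runs over all indices but one. Then $S_0$ is invertible, and
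\[
S_0^{-1}W(\tau,0)S_0=\Lambda(\tau)\operatorname{diag}(1,G_0(\tau)).
\]
Fix a compact neighbourhood on which the spectral radius of $G_0$ is less than $1$, and on which $\Lambda(\tau)$ and $\phi(0)v$ have positive real part. All estimates below are uniform there.

Fix $r\ge1$. We claim that there is a holomorphic matrix $S(\tau,\epsilon)$ with $S(\tau,0)=S_0(\tau)$ and
\begin{equation}\label{block}
S(\tau,\epsilon)^{-1}W(\tau,\epsilon)S(\tau-\epsilon,\epsilon)
=\Lambda(\tau,\epsilon)\big(\operatorname{diag}(1,G(\tau,\epsilon))+O(\epsilon^{r+1})\big),
\end{equation}
where $\Lambda(\tau,\epsilon)$ and $G(\tau,\epsilon)$ are holomorphic and reduce to $\Lambda$ and $G_0$ at $\epsilon=0$. Indeed, suppose that the off-diagonal blocks on the left are $O(\epsilon^j)$ with $j\ge1$. Replace $S$ by $S(1+\epsilon^jY(\tau))$, where $Y$ has only off-diagonal blocks $Y_{12}$, $Y_{21}$. At order $\epsilon^j$ this adds $\Lambda Y_{12}(1-G_0)$ and $\Lambda(G_0-1)Y_{21}$ to the two blocks. Since $1-G_0$ is invertible, we can cancel this order. The claim follows by induction.

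Put $\epsilon=1/m$, and let a subscript $k$ denote evaluation at $(k/m,1/m)$. By compactness there is $N$ with $\|G_0(\tau)^N\|\le1/4$ for all $\tau$. For large $m$, any product of $N$ consecutive matrices $G_k$ then has norm at most $1/2$. Hence
\[
\|G_k\cdots G_{j+1}\|\le C_1\varrho^{k-j}
\]
for some constants $C_1\ge1$ and $\varrho<1$.

Write the vector obtained from $v$ after $k$ factors as $\zeta_kS_k\binom1{y_k}$. Here $\zeta_0=\phi(0)v+O(\epsilon)$ is holomorphic in $\epsilon$, and $y_0$ is bounded. As long as $\|y_{k-1}\|\le C_1\|y_0\|+1$, equation \eqref{block} gives
\[
\zeta_k=\Lambda_k\zeta_{k-1}\big(1+O(\epsilon^{r+1})\big),\qquad y_k=G_ky_{k-1}+O(\epsilon^{r+1}).
\]
Therefore $\|y_k\|\le C_1\varrho^k\|y_0\|+O(\epsilon^{r+1})$. For large $m$ the assumed bound thus persists up to $k=m$. We conclude that
\[
v^{(m)}=\zeta_m\Big(S(1,\epsilon)\binom10+O(\epsilon^{r+1})\Big),\qquad
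\log\zeta_m=\log\zeta_0+\sum_{k=1}^m\log\Lambda(k\epsilon,\epsilon)+O(\epsilon^r).
\]
The first column of $S(1,0)$ is $\psi(1)$, and $\Sigma\psi(1)=1$. The Euler--Maclaurin formula expands the last sum in powers of $\epsilon$, with leading term $m\int_0^1\log\Lambda(\tau)\,d\tau$. Since $r$ is arbitrary, the proposition follows.
\end{proof}

\section{Askey--Wilson polynomials and proof of Theorem~\ref{FALSE}}\label{sec:false}

Let $n=1$ and $(t_0,t_1,t_2,t_3)=(p|c|,|d|,-pa,-b)$. Then $J_m$ is the Askey--Wilson polynomial in its standard normalization \cite{AW}:
\[
J_m(x)=\sum_{k=0}^mT_k(x),\qquad
T_k=t_0^{-m}q^k\,\frac{(q^{-m},\,q^mabcd,\,t_0x,\,t_0/x;q)_k}{(q;q)_k}\prod_{j=1}^3(t_0t_jq^k;q)_{m-k}.
\]
Assume that $-1<c<d<0$ and $0\le a,b\le\xi<1$. Write $\ell=\log(1/\xi)$, so that $q=e^{\ell/m}>1$, and let $I=[|c|^{1/2},|c|^{-1/2}]$. In this section $\kappa$ denotes positive constants which depend only on $c$ and $d$. We first take $\ell$ large, and then $m$ large in terms of $\ell$. In particular $|c|\le t_0\le|c|^{1/2}$.

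Let $k_0$ be the least integer with $q^{k_0}\ge2/(cd)$. Then $k_0\le\kappa m/\ell<m$, and
\begin{equation}\label{signs}
t_0t_1q^k>1,\qquad t_0x^{\pm1}q^k>1\qquad\text{for }k\ge k_0,\ x\in I.
\end{equation}
Note also that $0\le q^{2m}abcd\le cd<1$.

\begin{lem}\label{head}
For $x\in I$ we have $\sum_{k<k_0}|T_k(x)|\le|d|^mq^{\binom m2}e^{\kappa m/\ell}$.
\end{lem}

\begin{proof}
Let $k<k_0$. The factors $(q^{-m};q)_k$ and $(q^mabcd;q)_k$ lie in $[0,1]$. Since $q^i<2/(cd)$ for $i<k_0$, we have $q^k|(t_0x,t_0/x;q)_k|\le\kappa^k$. For the same reason, and by \eqref{signs},
\[
|(t_0t_1q^k;q)_{m-k}|\le\kappa^{k_0}(t_0t_1)^mq^{\binom m2}.
\]
Since $a,b\le q^{-m}$, the factors with $j=2,3$ are at most $\prod_{i\ge0}(1+q^{-i})\le e^{\kappa m/\ell}$. Finally $|(q;q)_k|\ge k!\,(\ell/m)^k$, so that $\sum_k\kappa^k/|(q;q)_k|\le e^{\kappa m/\ell}$.
\end{proof}

\begin{lem}\label{tail}
Every interval $[x_0,qx_0]\subset I$ contains a point where $\sum_{k\ge k_0}T_k=0$, and a point where $|\sum_{k\ge k_0}T_k|\ge|c|^mq^{\binom m2}e^{-\kappa m/\ell}$.
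\end{lem}

\begin{proof}
The interval contains a point $x=t_0q^j$ with $j\ge0$, and $j<k_0$ by \eqref{signs}. At this point $(t_0/x;q)_k=0$ for all $k\ge k_0$.

For $k_0\le k<m$ we have
\[
T_{k+1}=T_k\cdot\frac{q(1-q^{k-m})(1-q^{m+k}abcd)(1-t_0xq^k)(1-t_0q^k/x)}
{(1-q^{k+1})(1-t_0t_1q^k)(1-t_0t_2q^k)(1-t_0t_3q^k)}.
\]
By \eqref{signs} the numerator and the denominator each have exactly two negative factors. So the terms with $k\ge k_0$ have one sign, and their sum has modulus at least
\[
|T_m|=t_0^m\,q^{\binom m2}(q^mabcd;q)_m\,\Pi(x),\qquad
\Pi(x)=\prod_{i=0}^{m-1}\Big|\Big(1-\frac{x}{t_0q^i}\Big)\Big(1-\frac1{t_0q^ix}\Big)\Big|.
\]
Here $(q^mabcd;q)_m\ge\prod_{i\ge1}(1-cd\,q^{-i})\ge e^{-\kappa m/\ell}$. Moreover
\[
\frac1{\log q}\int_{x_0}^{qx_0}|\log\Pi(x)|\,\frac{dx}x
\le\frac{2m}\ell\int_0^{|c|^{-3/2}}\big|\log|1-s|\big|\,\frac{ds}s\le\frac{\kappa m}\ell.
\]
Hence $\Pi(x)\ge e^{-\kappa m/\ell}$ at some point of the interval.
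\end{proof}

\begin{proof}[Proof of Theorem~\ref{FALSE}]
Set $g_m(x)=\big(q^{-\binom m2}|J_m(x)|\big)^{1/m}$ and $\varepsilon=(|c|-|d|)/8>0$. Take $\ell$ large in terms of $c$ and $d$. By Lemmas~\ref{head} and \ref{tail}, for large $m$ the continuous function $g_m$ oscillates by at least $4\varepsilon$ on every interval $[x_0,qx_0]\subset I$.

Suppose that $m^{-1}\log|J_m|$ has a finite limit at every point of a closed subinterval of $I$. Then so does $g_m$. The closed sets
\[
\{x\mid|g_m(x)-g_N(x)|\le\varepsilon\text{ for all }m\ge N\},\qquad N\ge1,
\]
cover this subinterval. By Baire's theorem one of them contains an interval. Shrink that interval so that $g_N$ oscillates by at most $\varepsilon$ on it. Then every $g_m$ with $m\ge N$ oscillates by at most $3\varepsilon$ there. Since $q\to1$, this is a contradiction.
\end{proof}

\section{Some special cases}\label{DEGEN}

\subsection{Mimachi's integral}

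For $m=1$, Theorem~\ref{PRODUCT} and \eqref{split} give
\[
P_{(1^n)}(x\,|-A,-B,-C,-D\,|\,q,t)=\Big\langle\prod_{i=1}^n(x_i+x_i^{-1}+\mathbf{Y})\Big\rangle.
\]
This is the reduction of one column to rank one, with the pairing $\langle\,\cdot\,\rangle$ in place of the constant term used in \cite{HS}.

For general $m$, let $0<q,t<1$ and $a,b<1$. By \cite{Mi}, the Koornwinder polynomial in \eqref{Jm} is the average of $\prod_{i,j}(x_i+x_i^{-1}+y_j+y_j^{-1})$ over the torus $|y_1|=\dots=|y_m|=1$ with the weight
\[
\Delta_m(y)=\prod_{j=1}^m\left|\frac{(y_j^2;t)_\infty}{(pay_j,by_j,pcy_j,dy_j;t)_\infty}\right|^2
\prod_{j<k}\left|\frac{(y_jy_k,\,y_j/y_k;t)_\infty}{(qy_jy_k,\,qy_j/y_k;t)_\infty}\right|^2.
\]
Differentiating twice in $x_1$ at $x=\one$ and using Theorem~\ref{MAIN}, we obtain the following.

\begin{cor}
Let $0<t<1$, $a,b<1$, $\mu>0$ and $q=e^{-\mu/m}$. Let $\nu_m$ be the probability measure on the torus with density proportional to $\Delta_m(y)\prod_j|1+y_j|^{2n}$. Then
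\[
E(\mu)=(1-t)\,\mu\int\frac{d\nu_m}{|1+y_1|^2}+O(1/m).
\]
\end{cor}

\subsection{The case $c=d=0$}

These are the rates of Corollary~\ref{allmu}. The matrix \eqref{W0} now depends on $\tau$ and $\mu$ only through $\zeta=e^{-\tau\mu}$. Denote its Perron eigenvalue by $\Lambda^\circ(x,\zeta)$. The substitution $\nu=\tau\mu$ in Theorem~\ref{MAIN} gives the following.

\begin{cor}
For $c=d=0$ and every real $\mu$,
\[
F(x,\mu)=\int_0^\mu\log\Lambda^\circ(x,e^{-\nu})\,d\nu,\qquad
E'(\mu)=\frac{1-t}2\,\partial_{x_1}^2\log\Lambda^\circ(\one,e^{-\mu}).
\]
\end{cor}

For $n=1$ the matrix has trace $x+x^{-1}+(a+b)\zeta$ and determinant $(1-\zeta)(1-ab\zeta)$. The corollary then reads
\[
E'(\mu)=\frac{\alpha\beta e^\mu}{\sqrt{(\alpha-\beta)^2+4\alpha\beta e^\mu}},
\]
in agreement with a direct diagonalization of $M(e^\mu)$. For $t=0$ and any $n$, the entries of the kernel are monomials: $\cN_{\eta\sigma}=x^\eta A^{h_0}B^{h_n}$.

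\section{Some conjectures}\label{CON}

We have not proved either of the following statements. The first says that the failure in Theorem~\ref{FALSE} is not special to one site.

\begin{con}
Let $n\ge2$, $\gamma=\delta=0$ and $\alpha>\beta>1-t$. For $\mu$ sufficiently negative and $q=e^{-\mu/m}$, there is no neighbourhood of $\one$ on which $m^{-1}\log|J_m(x)|$ converges at every point.
\end{con}

The second concerns arbitrary diagrams, which correspond to the multi-species process \cite{CGGW}. For $\lambda=(1^n)$ it follows from Theorem~\ref{MAIN}.

\begin{con}
Let $\lambda$ be a partition with at most $n$ parts. Let $\gamma\delta<\alpha\beta$, $\mu>0$ and $q=e^{-\mu/m}$. Then
\[
m^{-1}\log P_{m\lambda}\big(x\,|-q^{1/2}a,-b,-q^{1/2}c,-d\,|\,q,t\big)
\]
converges uniformly on a complex neighbourhood of $\one$.
\end{con}

\end{document}
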